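\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\modn}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
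\numberwithin{equation}{section}

\begin{document}
\title{$2d$-Cluster tilting subcategories of self-injective $d$-Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xing classified the $nd\Z$-cluster tilting subcategories of $d$-Nakayama algebras and left the self-injective algebras open. For these algebras we determine all $2d$-cluster tilting subcategories, $2d\Z$-cluster tilting or not, that lie in the distinguished $d\Z$-cluster tilting subcategory. They correspond to rotation invariant triangulations of a $2d$-dimensional cyclic polytope. We prove that a triangulation invariant under a rotation of order $r$ exists if and only if $\lfloor (2d+1)/s\rfloor$ is odd for every divisor $s$ of $r$. This decides existence for all values of the parameters. As an application we obtain new $2d$-representation finite algebras that are derived equivalent to higher Auslander algebras of type $\mathbb{A}$.
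\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Iyama's higher Auslander--Reiten theory \cite{Iya07,Iya11} takes place inside a $q$-cluster tilting subcategory of a module category or of a triangulated category. It is best behaved when the subcategory is $q\Z$-cluster tilting \cite{IJ17}, that is, when extensions between its objects occur only in degrees divisible by $q$. A basic problem is to decide which algebras have such subcategories.

For self-injective algebras the requirement is severe: a cluster tilting module forces all modules to have complexity at most one \cite{EH08}. Darp\"o and Iyama \cite{DI20} determined the self-injective Nakayama algebras with a $q$-cluster tilting module, by means of rotation invariant dissections of polygons. The $q\Z$-cluster tilting subcategories of Nakayama algebras were classified in \cite{HKV25}, and Bin, Han and Hu \cite{BHH26} gave an existence criterion for triangulated categories of finite type. These results rest on knowing all indecomposable objects.

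The $d$-Nakayama algebras of Jasso and K\"ulshammer \cite{JK19} are usually of infinite representation type, but each comes with a distinguished $d\Z$-cluster tilting subcategory $\cM$. Xing \cite{Xin26} classified the $nd\Z$-cluster tilting subcategories, $n>1$, of the non-self-injective ones; outside the classical radical square zero case they all lie in $\cM$. A self-injective $d$-Nakayama algebra $A$ has a constant Kupisch series $(\ell,\dots,\ell)$, say with $m$ entries. Here Xing proved that $n\mid m$ and $n\mid \ell-2$ are necessary. He constructed an example inside $\cM$ when $n=\ell-2$ divides $m$ and is prime to $d$, and he described a classification as apparently infeasible. For $n=2$ and $\ell\geq3$, his construction covers $\ell=4$ with $d$ odd.

In this paper we classify the subcategories of $\cM$ for $n=2$, for all $d$, $\ell$ and $m$. We do not need to assume the $2d\Z$-property. Call a positive integer $r$ \emph{$d$-admissible} if
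\[
\Big\lfloor \frac{2d+1}{s}\Big\rfloor \text{ is odd for every divisor } s \text{ of } r.
\]
Theorem \ref{thm_main} shows that $\cM$ contains a $2d$-cluster tilting subcategory of $\modn A$ if and only if
\[
\frac{\ell+2d}{\gcd(\ell+2d,\,m)}
\]
is $d$-admissible. It contains a $2d\Z$-cluster tilting subcategory if and only if $\ell$ and $m$ are even and $d+\ell/2$ is $d$-admissible. In the latter case the higher Auslander algebra $A^d_{\ell-1}$ is derived equivalent to a $2d$-representation finite algebra (Theorem \ref{thm_rf}). A derived equivalence that exchanges $d$ and $\ell-2$ then produces $nd\Z$-cluster tilting subcategories for every $n\geq 2$ (Corollary \ref{cor_dual}).

We follow the strategy of \cite{DI20}, with polygons replaced by the cyclic polytopes that Oppermann and Thomas \cite{OT12} attached to higher cluster categories. This identifies the subcategories in question with invariant triangulations (Theorem \ref{thm_bijection}). The new step is an exact criterion for such a triangulation to exist (Theorem \ref{thm_polytope}). The obstruction is found in the fixed spaces of the rotations. The construction repeatedly subdivides by invariant height functions, a device studied by Reiner \cite{Rei02}, and passes each time to the stabiliser of a cell.

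We do not solve the whole problem left in \cite{Xin26}. We have no classification for $n\geq3$. For $d\geq2$ we also do not know whether a $2d$-cluster tilting subcategory outside $\cM$ can exist when our criterion fails.

\section{Preliminaries}

\subsection{Notations and conventions}
The ground field $\Bbbk$ is algebraically closed, and $D=\Hom_\Bbbk(-,\Bbbk)$. We fix integers $d\geq1$, $\ell\geq3$ and $m\geq1$; for $\ell=2$ one gets classical Nakayama algebras. Put
\[
N=\ell+d-1,\qquad V=\ell+2d,\qquad \mu=\binom{\ell+d-2}{d}.
\]
Triangulated categories are $\Hom$-finite and Krull--Schmidt. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. We write $\mathcal X*\mathcal Y$ for the class of objects $Z$ that fit into a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. If $\nu$ is a Serre functor, then $\nu_q=\nu\circ[-q]$.

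\subsection{Cluster tilting subcategories}

\begin{Def}
A functorially finite subcategory $\cC$ of a triangulated category $\cT$ is \emph{$q$-cluster tilting} if
\begin{align*}
\cC&=\{X\mid \Hom(\cC,X[i])=0\text{ for }0<i<q\}\\
&=\{X\mid \Hom(X,\cC[i])=0\text{ for }0<i<q\}.
\end{align*}
It is \emph{$q\Z$-cluster tilting} if also $\cC[q]=\cC$.
\end{Def}

For a self-injective algebra $A$, the $q$-cluster tilting subcategories of $\modn A$ are the preimages of those of $\stmod A$, and likewise for $q\Z$.

\begin{Prop}[{\cite[Sections 2 and 3]{IY08}}]\label{prop_IY}
Let $\cC\subseteq\cT$ satisfy $\Hom(\cC,\cC[i])=0$ for $0<i<q$.
\begin{itemize}
\item[(a)] The class $\cC*\cC[1]*\dots*\cC[j]$ is closed under direct summands for $0\leq j<q$.
\item[(b)] $\cC$ is $q$-cluster tilting if and only if $\cT=\cC*\cC[1]*\dots*\cC[q-1]$.
\item[(c)] Suppose that $\cC$ is $q$-cluster tilting and that $\cT$ has a Serre functor. Then $\nu_q\cC=\cC$, and for every indecomposable $X\in\cC$ there are triangles
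\[
X_{i+1}\xrightarrow{b_{i+1}} C_i\xrightarrow{a_i} X_i\to X_{i+1}[1]\qquad(0\leq i<q)
\]
with $X_0=X$, $X_q=\nu_qX$ and $C_i\in\cC$. Here $a_0$ is a sink map and $b_q$ is a source map in $\cC$. For $0<i<q$, the maps $a_i$ and $b_i$ are minimal right and left $\cC$-approximations respectively.
\end{itemize}
\end{Prop}

The next lemma lets us recognise a $2d$-cluster tilting subcategory by testing only the objects of a $d\Z$-cluster tilting subcategory.

\begin{Lem}\label{lem_test}
Let $\cM\subseteq\cT$ be $d\Z$-cluster tilting. A subcategory $\cC\subseteq\cM$ is $2d$-cluster tilting in $\cT$ if and only if
\[
\Hom(\cC,\cC[d])=0\qquad\text{and}\qquad \cM\subseteq\cC*\cC[1]*\dots*\cC[d].
\]
\end{Lem}

\begin{proof}
Suppose that $\cC$ is $2d$-cluster tilting and let $X\in\cM$. There is a triangle $Y\to X\to Z\to Y[1]$ with $Y\in\cC*\dots*\cC[d]$ and $Z\in\cC[d+1]*\dots*\cC[2d-1]$. Since $\cM$ is $d\Z$-cluster tilting, $\Hom(X,Z)=0$. Thus $X$ is a direct summand of $Y$, and Proposition \ref{prop_IY}(a) applies.

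Conversely, assume the two conditions. As $\cC\subseteq\cM$, the first gives $\Hom(\cC,\cC[i])=0$ for $0<i<2d$. The second gives
\[
\cT=\cM*\dots*\cM[d-1]\subseteq(\cC*\dots*\cC[d])*(\cC[1]*\dots*\cC[d+1])*\dots*(\cC[d-1]*\dots*\cC[2d-1]).
\]
If a factor $\cC[i]$ precedes a factor $\cC[j]$ and $i\geq j$, then $i-j\leq d-1$. Hence $\Hom(\cC[j],\cC[i+1])=0$, so $\cC[i]*\cC[j]$ consists of direct sums. We may therefore sort the factors and merge equal ones. This gives $\cT=\cC*\dots*\cC[2d-1]$.
\end{proof}

\begin{Prop}\label{prop_cover}
Let $\fM\subseteq\cD$ be $d\Z$-cluster tilting, let $\Phi$ be a triangle autoequivalence of $\cD$ with $\Phi\fM=\fM$, and let $P\colon\cD\to\cT$ be a triangle functor. Assume the following.
\begin{itemize}
\item[(i)] $\Hom(PX,PY)\cong\bigoplus_{k\in\Z}\Hom(X,\Phi^kY)$ for all $X,Y\in\cD$.
\item[(ii)] $P\fM$ is $d\Z$-cluster tilting in $\cT$, and $P$ induces a bijection of finite sets $(\ind\fM)/\Phi\to\ind P\fM$.
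\end{itemize}
Then $\cU\mapsto P\cU$ is a bijection from the $\Phi$-stable $2d$-cluster tilting subcategories of $\cD$ contained in $\fM$ to the $2d$-cluster tilting subcategories of $\cT$ contained in $P\fM$.
\end{Prop}

\begin{proof}
By (ii), $P$ matches the $\Phi$-stable subcategories $\cU\subseteq\fM$ with the subcategories of $P\fM$. If $\cU$ is $2d$-cluster tilting, then so is $P\cU$, because both conditions of Lemma \ref{lem_test} pass along $P$.

Now let $P\cU$ be $2d$-cluster tilting. By (i) we have $\Hom(\cU,\cU[i])=0$ for $0<i<2d$. By (i) and (ii), each object of $\cD$ has non-zero maps to or from only finitely many objects of $\ind\fM$. So $\cU$ is functorially finite. Suppose that $\Hom(\cU,X[i])=0$ for $0<i<2d$. Then $PX\in P\cU\subseteq P\fM$, and (i) gives $\Hom(\fM,X[i])=0$ for $0<i<d$. Thus $X\in\fM$, and then $X\in\cU$ by (ii). The other orthogonality condition is dual.
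\end{proof}

\subsection{Cyclic polytopes}\label{sec_polytopes}
For $j\in\Z/V$ put $\theta_j=2\pi j/V$ and
\[
p_j=(\cos\theta_j,\sin\theta_j,\dots,\cos d\theta_j,\sin d\theta_j)\in\mathbb R^{2d}.
\]
The convex hull of these points is the \emph{cyclic polytope} $C(V,2d)$. We identify $p_j$ with $j$. A non-zero trigonometric polynomial of degree at most $d$ has at most $2d$ zeros on the circle. Hence any $2d+1$ of the points are affinely independent. The group $\Z/V$ acts linearly on $\mathbb R^{2d}$, and it acts freely on the vertices by translation. We call its elements \emph{rotations}.

A \emph{triangulation} of a polytope is a covering by full-dimensional simplices spanned by its vertices, any two of which meet in a common face. This realisation of $C(V,2d)$ has the same triangulations as the one on the moment curve, since both have the alternating oriented matroid; see \cite{DRS10}.

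An \emph{internal $d$-simplex} is a $(d+1)$-subset of $\Z/V$ without two cyclically consecutive elements. Two of them \emph{intertwine} if they are disjoint and their elements alternate around the circle.

\begin{Thm}[{\cite[Sections 2 and 6]{OT12}}]\label{thm_OT1}
Taking internal $d$-dimensional faces is a bijection from the triangulations of $C(V,2d)$ to the sets of $\mu$ pairwise non-intertwining internal $d$-simplices.
\end{Thm}

\subsection{Self-injective higher Nakayama algebras}
We recall the construction from \cite{JK19}, in the coordinates of \cite{Xin26}. Let $\widehat A$ be the $d$-Nakayama category with Kupisch series $(\dots,\ell,\ell,\dots)$. Its distinguished $d\Z$-cluster tilting subcategory has the indecomposable objects $M(x)$, indexed by integers $x_1<\dots<x_{d+1}\leq x_1+N$. They have the following properties.
\begin{itemize}
\item $\Hom(M(x),M(y))$ is one-dimensional if $x_1\leq y_1<x_2\leq\dots<x_{d+1}\leq y_{d+1}$, and is zero otherwise. A composite of non-zero maps between such modules is non-zero whenever it lies in a non-zero $\Hom$-space.
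\item $M(x)$ is projective exactly when $x_{d+1}=x_1+N$. The injective hull of $M(x)$ is $M(x_1,\dots,x_d,x_1+N)$.
\item If $M(x)$ is not projective, then $\tau_dM(x)=M(x_1-1,\dots,x_{d+1}-1)$ and $\Omega^{-d}M(x)=M(x_2,\dots,x_{d+1},x_1+N)$.
\end{itemize}

Let $\Lambda=A^d_{\ell-1}$ be the higher Auslander algebra of type $\mathbb A$. It has $\mu$ simple modules. We identify
\[
\cD=\stmod\widehat A\simeq \cD^b(\modn\Lambda).
\]
Then $\tau_d=\nu_d$, and the distinguished subcategory becomes $\fM=\add\{\nu_d^k\Lambda\mid k\in\Z\}$.

The self-injective $d$-Nakayama algebra $A=\widetilde A^d_{\ell,m-1}$ is the quotient of $\widehat A$ by the shift of all coordinates by $m$. This shift induces an autoequivalence $\Phi$ of $\cD$, which acts on objects as $\nu_d^{\pm m}$. The push-down functor $F_*\colon\cD\to\stmod A$ satisfies the hypotheses of Proposition \ref{prop_cover}; see \cite{DI20,JK19}. The distinguished subcategory $\cM\subseteq\modn A$ is the preimage of $F_*\fM$.

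We need a second quotient of $\cD$. Let $\cC^{2d}_\Lambda$ be the $2d$-Calabi--Yau Amiot cluster category, the triangulated hull of $\cD/\nu_{2d}$. Let $\pi\colon\cD\to\cC^{2d}_\Lambda$ be the projection.

\begin{Thm}[{\cite[Sections 5 and 6]{OT12}}]\label{thm_OT2}
The functor $\pi$ and the autoequivalence $\nu_{2d}$ satisfy the hypotheses of Proposition \ref{prop_cover}. A basic object $T\in\pi\fM$ is $2d$-cluster tilting in $\cC^{2d}_\Lambda$ if and only if $\Hom(T,T[d])=0$ and $T$ has $\mu$ indecomposable summands.
\end{Thm}

The second assertion combines Theorems 5.25 and 6.4 of \cite{OT12} with Theorem \ref{thm_OT1}.

\section{Classification}

In Section \ref{sec_reduction} we translate the problem into one about triangulations. Sections \ref{sec_necessary} and \ref{sec_existence} solve that problem and give the classification. Section \ref{sec_applications} contains the applications.

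\subsection{Reduction to triangulations}\label{sec_reduction}
Extend the index of a non-projective module $M(x)$ to a strictly increasing sequence $(x_i)_{i\in\Z}$ by the rule $x_{i+d+1}=x_i+N$. Define
\[
\sigma(M(x))=\{x_i+i\mid i\in\Z\}\bmod V,\qquad |M(x)|=x_1+\dots+x_{d+1}.
\]
Since $V=N+d+1$, the set $\sigma(M(x))$ is an internal $d$-simplex. We call $|M(x)|$ the \emph{weight} of $M(x)$.

\begin{Lem}\label{lem_coordinates}
Let $X,Y\in\ind\fM$.
\begin{itemize}
\item[(a)] The map $\sigma$ induces a bijection from $(\ind\fM)/\nu_{2d}$ to the set of internal $d$-simplices, and $\sigma(X[d])=\sigma(\nu_dX)=\sigma(X)-1$.
\item[(b)] $\Hom(\pi Y,\pi X[d])\neq0$ if and only if $\sigma(X)$ and $\sigma(Y)$ intertwine.
\item[(c)] The functors $[d]$, $\nu_d$, $\nu$ and $\nu_{2d}$ change weights by $N$, $-(d+1)$, $\ell-2$ and $-V$ respectively.
\item[(d)] If $\Hom(X,Y)\neq0$, then $0\leq|Y|-|X|\leq\ell-2$. If in addition $|X|=|Y|$, then every non-zero map $X\to Y$ is invertible.
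\end{itemize}
\end{Lem}

\begin{proof}
Write $X=M(x)$ and $Y=M(y)$, and put $v_i=x_i+i$ and $w_i=y_i+i$. The functors $[d]$, $\nu_d$ and $\nu_{2d}=\nu_d[-d]$ replace $x_i$ by $x_{i+1}$, $x_i-1$ and $x_{i-1}-1$. So they replace $v_i$ by $v_{i+1}-1$, $v_i-1$ and $v_{i-1}$. This proves (a) and (c).

A non-zero module map $M(x)\to M(y)$ factors through the injective hull of $M(x)$ exactly when $y_{d+1}\geq x_1+N$. Therefore $\Hom_\cD(X,Y)$ is one-dimensional if
\begin{equation}\label{eq_hom}
x_i\leq y_i<x_{i+1}\quad\text{for all }i\in\Z,
\end{equation}
and is zero otherwise. Summing \eqref{eq_hom} over a period gives (d).

By \eqref{eq_hom}, $\Hom(Y,X[d])\neq0$ if and only if $w_i<v_{i+1}<w_{i+1}$ for all $i$. Powers of $\nu_{2d}$ reindex the sequence $(v_i)$, so (b) follows.
\end{proof}

\begin{Thm}\label{thm_bijection}
For a triangulation $S$ of $C(V,2d)$, put
\[
\cU_S=\add\{X\in\ind\fM\mid \sigma(X)\text{ is a face of }S\}.
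\]
\begin{itemize}
\item[(a)] The map $S\mapsto\cU_S$ is a bijection onto the set of $2d$-cluster tilting subcategories of $\cD$ contained in $\fM$. Moreover, $\cU_S$ is $2d\Z$-cluster tilting if and only if $S$ is invariant under the rotation by $2$.
\item[(b)] The map $S\mapsto F_*\cU_S$ gives a bijection from the triangulations invariant under the rotation by $m$ to the $2d$-cluster tilting subcategories of $\modn A$ contained in $\cM$. The $2d\Z$-cluster tilting ones correspond to the triangulations that are also invariant under the rotation by $2$.
\end{itemize}
\end{Thm}

\begin{proof}
Every $2d$-cluster tilting subcategory of $\cD$ is $\nu_{2d}$-stable. Apply Proposition \ref{prop_cover} to $\pi$, and then Theorem \ref{thm_OT2} and Lemma \ref{lem_coordinates}(a),(b). This shows that those contained in $\fM$ correspond to the sets of $\mu$ pairwise non-intertwining internal $d$-simplices. By Theorem \ref{thm_OT1} these correspond to triangulations, and the correspondence commutes with rotations.

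By Lemma \ref{lem_coordinates}(a), $\cU_S$ is stable under $[2d]$ exactly when $S$ is invariant under the rotation by $2$. It is stable under $\Phi$ exactly when $S$ is invariant under the rotation by $m$. This proves (a), and (b) follows from Proposition \ref{prop_cover} applied to $F_*$.
\end{proof}

\subsection{Necessary conditions}\label{sec_necessary}
Let $H\subseteq\Z/V$ be the subgroup of order $s$. A generator of $H$ rotates the $k$-th coordinate plane of $\mathbb R^{2d}$ through the angle $2\pi k/s$. So the fixed space $E^H$ of $H$ has dimension
\begin{equation}\label{eq_fixed}
\dim E^H=2\lfloor d/s\rfloor.
\end{equation}
The $H$-invariant affine functions on $\mathbb R^{2d}$ form a space of dimension $2\lfloor d/s\rfloor+1$. The number $\lfloor(2d+1)/s\rfloor$ is either $2\lfloor d/s\rfloor$ or $2\lfloor d/s\rfloor+1$. Hence
\begin{equation}\label{eq_odd}
\Big\lfloor\frac{2d+1}{s}\Big\rfloor\text{ is odd}\quad\Longleftrightarrow\quad s\big(2\lfloor d/s\rfloor+1\big)\leq 2d+1.
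\end{equation}

\begin{Prop}\label{prop_necessary}
If $C(V,2d)$ has a triangulation invariant under a group of rotations of order $r$, then $r$ is $d$-admissible.
\end{Prop}

\begin{proof}
Let $s\mid r$ and let $H$ be the subgroup of order $s$. The origin is the barycentre of all the vertices, so it is an interior point of $C(V,2d)$. Hence $Q=C(V,2d)\cap E^H$ has dimension $2\lfloor d/s\rfloor$.

Each point of $Q$ lies in the relative interior of a unique face of the triangulation. By uniqueness, that face is $H$-stable. There are finitely many faces, so some $H$-stable face $\Delta$ satisfies $\dim(\Delta\cap E^H)=2\lfloor d/s\rfloor$.

The vertices of $\Delta$ form $k$ orbits under $H$, each of size $s$. The set $\Delta\cap E^H$ is the convex hull of the $k$ barycentres of these orbits. Thus $k\geq2\lfloor d/s\rfloor+1$. On the other hand $ks\leq2d+1$, because $\Delta$ is a simplex in $\mathbb R^{2d}$. Now apply \eqref{eq_odd}.
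\end{proof}

\subsection{Existence}\label{sec_existence}
The inequality in \eqref{eq_odd} also guarantees that an invariant polytope which is not a simplex has a proper invariant subdivision. To iterate this, we must allow arbitrary sets of vertices.

\begin{Prop}\label{prop_existence}
Let $H\subseteq\Z/V$ be a subgroup of $d$-admissible order. Let $X\subseteq\Z/V$ be an $H$-stable subset with at least $2d+1$ elements. Then $\conv X$ has an $H$-invariant triangulation.
\end{Prop}

\begin{proof}
We use induction on the size of $X$, for all such subgroups at once. If $X$ has $2d+1$ elements, then $\conv X$ is a simplex. Assume that it has more, and let $s$ be the order of $H$.

The group $H$ acts freely on $X$. By \eqref{eq_odd}, the number of orbits therefore exceeds $2\lfloor d/s\rfloor+1$. So there is an $H$-invariant function $h\colon X\to\mathbb R$ that is not the restriction of an $H$-invariant affine function. It is not the restriction of any affine function, since we could average such a function over $H$.

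Consider the regular subdivision of $\conv X$ defined by $h$; see \cite[Chapter 2]{DRS10}. Its cells are the full-dimensional polytopes among
\[
\conv X_f,\qquad X_f=\{j\in X\mid f(p_j)=h(j)\},
\]
where $f$ runs through the affine functions with $f(p_j)\leq h(j)$ for all $j\in X$. The cells cover $\conv X$, and any two meet in a common face. They are permuted by $H$, because $h$ is invariant. Each $X_f$ is a proper subset of $X$, because $h$ is not affine.

Choose one cell in each $H$-orbit of cells. Its stabiliser $K$ has $d$-admissible order, since divisors of a $d$-admissible number are $d$-admissible. By induction the cell has a $K$-invariant triangulation. Transport this triangulation by $H$ to the other cells of the orbit; $K$-invariance makes this well defined. We obtain an $H$-invariant set of simplices covering $\conv X$.

It remains to check that simplices $\Delta_1$ and $\Delta_2$ from different cells meet in a common face. Suppose the two cells meet, and let $\Sigma$ be their intersection. It is a proper face of both, so it lies in a hyperplane and contains at most $2d$ of the points $p_j$. These are affinely independent, so $\Sigma$ is a simplex. For $i=1,2$, the set $\Delta_i\cap\Sigma$ is a face of $\Delta_i$ spanned by vertices of $\Sigma$. Hence $\Delta_1\cap\Delta_2$ is the intersection of two faces of the simplex $\Sigma$, and it is spanned by the common vertices of $\Delta_1$ and $\Delta_2$.
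\end{proof}

Propositions \ref{prop_necessary} and \ref{prop_existence} together give the following criterion.

\begin{Thm}\label{thm_polytope}
Let $r$ divide $V$. The polytope $C(V,2d)$ has a triangulation invariant under the rotations of order dividing $r$ if and only if $r$ is $d$-admissible.
\end{Thm}

We can now state the classification.

\begin{Thm}\label{thm_main}
Let $A=\widetilde A^d_{\ell,m-1}$ be a self-injective $d$-Nakayama algebra with $\ell\geq3$, and let $\cM$ be its distinguished $d\Z$-cluster tilting subcategory.
\begin{itemize}
\item[(a)] $\cM$ contains a $2d$-cluster tilting subcategory of $\modn A$ if and only if $(\ell+2d)/\gcd(\ell+2d,m)$ is $d$-admissible.
\item[(b)] $\cM$ contains a $2d\Z$-cluster tilting subcategory of $\modn A$ if and only if $\ell$ and $m$ are even and $d+\ell/2$ is $d$-admissible.
\end{itemize}
All these subcategories are given by Theorem \ref{thm_bijection}(b). Each has exactly $m(d+1)\mu/(\ell+2d)$ indecomposable non-projective modules.
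\end{Thm}

\begin{proof}
The rotation by $m$ has order $V/\gcd(V,m)$. So (a) follows from Theorems \ref{thm_bijection} and \ref{thm_polytope}.

For (b), consider the group generated by the rotations by $m$ and by $2$. If $\ell$ and $m$ are even, it has order $V/2=d+\ell/2$. Otherwise it has order $V$, which is not $d$-admissible since $\lfloor(2d+1)/V\rfloor=0$.

Finally, $\ind\cU_S$ has $\mu$ orbits under $\nu_{2d}$, which shifts weights by $V$. So an interval of $Vm(d+1)$ consecutive integers contains the weights of exactly $m(d+1)\mu$ objects of $\ind\cU_S$. As $\Phi$ shifts weights by $m(d+1)$, this number is also $V$ times the number of $\Phi$-orbits.
\end{proof}

\begin{Rem}
A $d$-admissible number is at most $2d+1$. The number $2d+1$ is always $d$-admissible, and so is every prime $p$ with $d<p\leq2d+1$. For small $d$ we get the following table.
\[
\begin{array}{c|l|l}
d&d\text{-admissible numbers}&\text{values of }\ell\geq3\text{ in Theorem \ref{thm_main}(b)}\\ \hline
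1&1,2,3&4\\
2&1,3,5&6\\
3&1,2,4,5,7&4,8\\
4&1,3,5,7,9&6,10\\
5&1,2,3,6,7,9,11&4,8,12\\
6&1,7,11,13&10,14
\end{array}
\]
For $d=1$ we have $\cM=\modn A$, and we recover the $2$-cluster tilting case of \cite[Theorem 5.1]{DI20}. For $\ell=4$ and even $m$, the condition in (b) says that $d$ is odd. So in this case the coprimality hypothesis in the construction of \cite{Xin26} is also necessary inside $\cM$.
\end{Rem}

\begin{Eg}
Let $d=2$ and $\ell=6$, and let $m$ be even. Then $V=10$ and $\mu=15$. Take the orbits of the triangles
\[
\{2,4,6\},\qquad\{2,4,7\},\qquad\{2,4,8\}
\]
under the rotation by $2$. These are the ten triangles with even vertices and five further ones.

Two of the ten cannot intertwine, as there are only five even vertices. A triangle intertwining $\{2,4,7\}$ must contain $3$ and one of $5,6$. The only triangle in our set that contains $3$ is $\{8,0,3\}$. So the fifteen triangles come from an invariant triangulation of $C(10,4)$.

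The corresponding $4\Z$-cluster tilting subcategory of $\modn A$ consists of the projective modules and the orbits of $M(1,2,3)$, $M(1,2,4)$ and $M(1,2,5)$ under $\tau_4$ and $\Omega^4$. It has $9m/2$ indecomposable non-projective modules.
\end{Eg}

\subsection{Applications}\label{sec_applications}
An algebra is \emph{$q$-representation finite} if it has global dimension at most $q$ and a $q$-cluster tilting module.

\begin{Thm}\label{thm_rf}
Suppose that $\ell$ is even and $d+\ell/2$ is $d$-admissible. Then $A^d_{\ell-1}$ is derived equivalent to a $2d$-representation finite algebra $B$ for which $B\oplus DB$ is a $2d$-cluster tilting module.
\end{Thm}

\begin{proof}
Put $q=2d$. By Theorems \ref{thm_bijection}(a) and \ref{thm_polytope}, there is a $q\Z$-cluster tilting subcategory $\cU\subseteq\fM$ of $\cD$. It is stable under $\nu=\nu_q[q]$. Let $T$ be the direct sum of the $X\in\ind\cU$ with $0\leq|X|<V$, and put $B=\End(T)$. We use Lemma \ref{lem_coordinates}(c),(d) and the identity $2N-V=\ell-2$ throughout.

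Let $X$ and $Y$ be indecomposable summands of $T$. If $\Hom(X,Y[j])\neq0$, then $j=qk$ for some $k$, and $0\leq|Y|-|X|+2Nk\leq\ell-2$. Since $-V<|Y|-|X|<V$, this forces $k=0$.

Next we show that $T$ generates $\cD$. Let $X\in\ind\cU$, and take the triangles of Proposition \ref{prop_IY}(c). We claim that every indecomposable summand of every $C_i$ has weight strictly between $|X|-V$ and $|X|$.

Each indecomposable summand of $C_0$ has a non-zero radical map to $X$, so its weight is less than $|X|$. Let $0<i<q$, and suppose the same bound holds for $C_{i-1}$. We have
\[
X_i\in X[-i]*C_0[1-i]*\dots*C_{i-2}[-1]*C_{i-1}.
\]
As $\cU$ is $q\Z$-cluster tilting, it follows that $\Hom(W,X_i)=0$ for every $W\in\ind\cU$ with $|W|\geq|X|$. The approximation $a_i$ is minimal, so no such $W$ is a summand of $C_i$. This proves the upper bound. The lower bound is dual, starting from $X_q=\nu_qX$, which has weight $|X|-V$.

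By the claim and induction on the weight, $\thick T$ contains every $X\in\ind\cU$ with $|X|\geq0$. Every object of $\ind\cU$ has a shift of this kind, so $\thick T=\cD$. Thus $T$ is a tilting complex. The induced equivalence $\cD\simeq\cD^b(\modn B)$ sends $T$ to $B$ and $\nu T$ to $DB$.

If $\Ext^j_B(DB,B)=\Hom(\nu T,T[j])$ is non-zero, then $j=qk$ with
\[
2Nk<V+2(\ell-2)<4N.
\]
Hence $k\leq1$. Since $B$ has finite global dimension, we get $\gldim B\leq q$.

The indecomposable summands of $\nu T$ are the objects of $\ind\cU$ with weight in $[\ell-2,V+\ell-2)$. So an indecomposable projective non-injective $B$-module $Q$ has weight in $[0,\ell-2)$, and $\nu_q^{-1}Q$ is injective. For an algebra of global dimension at most $q$, this property implies that $B\oplus DB$ is $q$-cluster tilting \cite[Proposition 3.4]{Xin25}.
\end{proof}

Our last result has no restriction on $n$, but we do not claim that the subcategories it produces lie in $\cM$.

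\begin{Cor}\label{cor_dual}
Let $n\geq2$ divide $m$. Let $d$ be even, and suppose that $e=\ell-2$ equals $nd/2$. If $e+1+d/2$ is $e$-admissible, then $\modn A$ has an $nd\Z$-cluster tilting subcategory. For each $n$, the admissibility condition holds for infinitely many even $d$.
\end{Cor}

\begin{proof}
The algebras $A^d_{e+1}$ and $A^e_{d+1}$ are derived equivalent \cite{DJL21}. Apply Theorems \ref{thm_bijection}(a) and \ref{thm_polytope} with $(e,d+2)$ in place of $(d,\ell)$. We obtain a locally bounded $2e\Z$-cluster tilting subcategory $\cU\subseteq\cD$, and $2e=nd$.

The subcategory $\cU$ is stable under $\nu$ and $[nd]$, hence under $\nu_d^m=\nu^m[-dm]$. Push-down along a free abelian group takes equivariant locally bounded cluster tilting subcategories to cluster tilting subcategories \cite{DI20}, and it commutes with syzygies. As in \cite[Section 3.3]{Xin26}, the preimage of $F_*\cU$ in $\modn A$ is therefore $nd\Z$-cluster tilting.

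Finally, $e+1+d/2=(n+1)d/2+1$ is prime for infinitely many even $d$, by Dirichlet's theorem. Such a prime lies in $(e,2e+1]$, so it is $e$-admissible.
\end{proof}

\end{document}
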